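\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amsfonts}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\wfs}{wfs}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{example*}{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}

\title{A short proof of generic finiteness \\ for bottlenecks of algebraic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We give a short proof of the theorem of Di Rocco, Edwards, Eklund, G\"afvert, and Hauenstein that a general complete intersection with no quadratic equation has finitely many algebraic bottlenecks of each order. We differentiate the squared radius of a bottleneck with respect to the coefficients of the equations and read the bottleneck off the derivative. The proof needs no Alexander--Hirschowitz Theorem, no multijet transversality, and no dimension count. It also shows that the geometric bottlenecks of such a manifold have pairwise distinct radii.
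\end{abstract}

\section{Introduction}

How densely a shape must be sampled to reveal its homology depends on how close the shape comes to itself. For a compact set $X\subseteq\RR^n$, this is measured by the critical points of the distance function $d_X$ in the sense of Grove~\cite{Grove}. These points, called \emph{geometric bottlenecks}, are the points outside $X$ which are convex combinations of their nearest points on $X$. The infimum of their distances to $X$ is the \emph{weak feature size} of Chazal and Lieutier~\cite{CL}.

For $X$ defined by a polynomial system $F$, Di Rocco, Edwards, Eklund, G\"afvert, and Hauenstein~\cite{DEEGH} compute the weak feature size by relaxing these conditions to equations over $\CC$. A solution consists of $k$ points of the variety $V(F)$ and a sphere which is tangent to $V(F)$ at those points and centered in their affine hull. The center is an \emph{algebraic $k$-bottleneck}. Their main theoretical result \cite[Thm.~4.15]{DEEGH} says that a general non-quadratic complete intersection has only finitely many solutions. We prove this result in full, for all dimensions, codimensions, and orders $k$, with linear equations allowed.

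\begin{theorem*}[\ref{thm:main}]
A general complete intersection in $\CC^n$ of degrees $d_1,\dots,d_c$, none equal to $2$, has finitely many algebraic $k$-bottlenecks for every $k\geq2$, each arising from finitely many configurations of points. Moreover, the squared radius of a configuration determines its points.
\end{theorem*}

The last sentence is not part of the statement in \cite{DEEGH}, and it is the mechanism of our proof. The idea can be seen on an ellipse.

\begin{example*}
The curve defined by $f=y_1^2+y_2^2/2-1$ has a geometric bottleneck at the origin, with nearest points $(\pm1,0)$ and squared radius $r=1$. Deform $f$ to $f+sg$ for a polynomial $g$. The bottleneck moves with $s$, and
\[
\left.\frac{dr}{ds}\right|_{s=0}=-\frac{g(1,0)+g(-1,0)}{2}.
\]
Thus, by watching only the radius as $g$ varies, one can locate the two nearest points.
\end{example*}

Section~\ref{sec:background} fixes the definitions. Section~\ref{sec:values} establishes the general form of this derivative, which shows at once that a fixed variety has finitely many radii. Section~\ref{sec:points} shows that cubic deformations suffice to recover a configuration from the derivative. If two radii agree for general $F$, then so do their derivatives, and the theorem follows. Over the real numbers we obtain the following.

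\begin{theorem*}[\ref{cor:real}]
The real part of a general non-quadratic real complete intersection has finitely many geometric bottlenecks, and no two are at the same distance from it.
\end{theorem*}

\subsection{Related work}

Eklund~\cite{Eklund} studied the numerical computation of $2$-bottlenecks, and Di Rocco, Eklund, and Weinstein~\cite{DEW} counted them. Di Rocco, Eklund, and G\"afvert~\cite{DEG} proved generic finiteness for $k=2$, including quadrics, by computing the dimension of an incidence correspondence. The proof for all $k$ in \cite{DEEGH} is also a dimension count. After eliminating linear equations, it uses the Alexander--Hirschowitz Theorem~\cite{AH} to show that values and gradients at the $k$ points are independent. It then combines the codimensions of determinantal varieties with the dimension of a space of simplices with circumcenters.

Guidolin, Lerario, Ren, and Scolamiero~\cite{GLRS} replace the Alexander--Hirschowitz Theorem with a parametric multijet transversality theorem for polynomials. They treat real hypersurfaces, for which they also obtain bounds and, in degree at least four, nondegeneracy. For generic smooth embeddings, finiteness was proved via transversality by Song, Yim, and Monod~\cite{SYM} for surfaces in $\RR^3$ and by Arnal, Cohen-Steiner, and Divol~\cite{ACD} in general. These approaches verify that the bottleneck conditions have the expected codimension. Our argument avoids that verification altogether.

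The ingredients we use are classical. Lemma~\ref{lem:variation} is an instance of the envelope theorem, by which Lagrange multipliers measure the sensitivity of a critical value, e.g., see~\cite{Fiacco}. Its consequence for fixed $F$, Corollary~\ref{cor:values}, is \cite[Thm.~4.8]{DEEGH}, an algebraic counterpart of a theorem of Fu~\cite{Fu}. Recovering a point of tangency from a derivative is the idea behind projective biduality \cite[Ch.~1]{GKZ}. The recovery of the points in Lemma~\ref{lem:recover} is a form of Jennrich's uniqueness theorem for third-order tensors \cite{Harshman}, which we prove directly. Guo, Jiao, and Kim~\cite{GJK} obtained generic finiteness of critical points and distinctness of critical values in the related setting of continuous selections of polynomials. To our knowledge, these ideas have not previously been combined to prove finiteness of bottlenecks.

\section{Background and Preliminaries}\label{sec:background}

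For complex vectors $a,b$, we write $a\cdot b=\sum_j a_jb_j$, without conjugation, and $d(a,b)^2=(a-b)\cdot(a-b)$. A system $F=(f_1,\dots,f_m)$ of polynomials on $\CC^n$ has zero set $V(F)$ and $m\times n$ Jacobian matrix $JF$.

\subsection{Bottlenecks and multipliers}

\begin{definition}[{\cite[Def.~4.5]{DEEGH}}]\label{def:config}
Suppose that $V(F)$ is smooth of pure codimension $c$, with $JF$ of rank $c$ at each of its points, and let $k\geq2$. A \emph{$k$-configuration} of $F$ consists of affinely independent \emph{vertices} $x_1,\dots,x_k\in V(F)$ and nonzero \emph{weights} $t_1,\dots,t_k\in\CC$ with $\sum_i t_i=1$ such that, for $z=\sum_i t_ix_i$,
\begin{gather}
d(x_1,z)^2=\dots=d(x_k,z)^2, \label{eq:equidistant}\\
\rank\,[\,x_i-z\ \ JF(x_i)^T\,]\leq c\quad\text{for } i=1,\dots,k. \label{eq:rank}
\end{gather}
The point $z$ is an \emph{algebraic $k$-bottleneck} of $V(F)$, and the common value $r$ in \eqref{eq:equidistant} is the \emph{squared radius}. We write $B_k^\circ(F)$ for the set of $k$-configurations. This is the set denoted $B_k(F)\setminus\Gamma_k$ in \cite{DEEGH}.
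\end{definition}

Since $JF(x_i)$ has rank $c$ and $t_i\neq0$, condition \eqref{eq:rank} holds exactly when there are \emph{multipliers} $\lambda_i=(\lambda_{i1},\dots,\lambda_{im})\in\CC^m$ with
\begin{equation}\label{eq:lagrange}
2t_i(x_i-z)+JF(x_i)^T\lambda_i=0\quad\text{for } i=1,\dots,k.
\end{equation}
For an arbitrary system $F$, let $Z_k(F)$ be the set of triples $w=(x,t,\lambda)$ which satisfy the conditions for a $k$-configuration with \eqref{eq:lagrange} in place of \eqref{eq:rank}. This is a quasi-affine algebraic set, and it is empty for $k>n+1$. For $F$ as in Definition~\ref{def:config}, forgetting $\lambda$ maps $Z_k(F)$ onto $B_k^\circ(F)$.

\subsection{General systems}

Fix $1\leq c\leq n$ and positive integers $d_1,\dots,d_c$. Let $P$ be the vector space of systems $F=(f_1,\dots,f_c)$ with $\deg f_j\leq d_j$. A property holds for \emph{general} $F$ if it holds outside a proper algebraic subset of $P$. Rescaling the $f_j$ does not change $B_k^\circ(F)$, so one may equally use the product of projective spaces in \cite{DEEGH}.

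Let $A$ be the matrix whose rows are the constant gradients of those $f_j$ with $d_j=1$. A general $F$ satisfies:
\begin{itemize}
\item[(i)] $JF$ has rank $c$ at every point of $V(F)$;
\item[(ii)] $AA^T$ is invertible.
\end{itemize}
Property (i) is Bertini's Theorem \cite[Thm.~II.8.18]{Hartshorne} and ensures that Definition~\ref{def:config} applies. Property (ii) is vacuous if there are no linear equations. Otherwise it is a Zariski open condition which holds when the rows of $A$ are distinct standard basis vectors.

We use generic smoothness, the algebraic form of Sard's Theorem, as follows.

\begin{theorem}[{\cite[Lem.~III.10.5]{Hartshorne}}]\label{thm:sard}
Let $W$ be an irreducible complex variety and $\varphi:W\to\CC^N$ a dominant morphism. Then there is a dense open set of smooth points of $W$ at which the differential of $\varphi$ is surjective.
\end{theorem}

\section{Bottlenecks and their radii}\label{sec:main}

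The proof rests on one object. To $w=(x,t,\lambda)\in Z_k(F)$ we attach the linear functional
\[
M_w(G)=\sum_{i=1}^k\lambda_i\cdot G(x_i)
\]
on polynomial systems $G$ with the same number of entries as $F$.

\subsection{Critical values}\label{sec:values}

This functional is the derivative of the squared radius with respect to the equations.

\begin{lemma}\label{lem:variation}
Let a system $F$ of bounded degree and a point $w\in Z_k(F)$ depend holomorphically on a parameter $s$. With a dot denoting $d/ds$, applied to $F$ coefficient by coefficient,
\[
\dot r=M_w(\dot F).
\]
\end{lemma}
\begin{proof}
Differentiating $r=d(x_i,z)^2$ and $F(x_i)=0$ gives
\[
\dot r=2(x_i-z)\cdot(\dot x_i-\dot z)\qquad\text{and}\qquad \dot F(x_i)+JF(x_i)\dot x_i=0 .
\]
Multiply the first equation by $t_i$ and sum over $i$. Since $\sum_i t_i=1$ and $\sum_i t_i(x_i-z)=0$, the terms in $\dot z$ cancel, and \eqref{eq:lagrange} yields
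\[
\dot r=\sum_i 2t_i(x_i-z)\cdot\dot x_i=-\sum_i\lambda_i\cdot JF(x_i)\dot x_i=\sum_i\lambda_i\cdot\dot F(x_i).\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:values}
For every $F$ and $k\geq2$, the function $r$ takes finitely many values on $Z_k(F)$.
\end{corollary}
\begin{proof}
Let $W$ be one of the finitely many irreducible components of $Z_k(F)$. By Lemma~\ref{lem:variation} with $\dot F=0$, the differential of $r:W\to\CC$ vanishes at every smooth point. By Theorem~\ref{thm:sard}, this map is not dominant, so it is constant.
\end{proof}

\subsection{Critical points}\label{sec:points}

From now on $F\in P$ and no $d_j$ equals $2$. Part (a) below is \cite[Thm.~4.15]{DEEGH}.

\begin{theorem}\label{thm:main}
Suppose that $d_j\neq2$ for all $j$. For general $F\in P$:
\begin{itemize}
\item[(a)] $B_k^\circ(F)$ is finite for every $k\geq2$, and hence so is the set of algebraic $k$-bottlenecks;
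\item[(b)] two configurations of $F$, of any orders, with the same squared radius have the same set of vertices.
\end{itemize}
\end{theorem}

Before the proof, we show that $M_w$ determines $w$ up to finitely many choices.

\begin{lemma}\label{lem:recover}
Let $F\in P$ satisfy (ii), and let $w=(x,t,\lambda)\in Z_k(F)$ and $w'=(x',t',\lambda')\in Z_{k'}(F)$ satisfy $M_w=M_{w'}$ on $P$. Then $k=k'$ and, after reordering $w'$,
\[
x_i'=x_i,\qquad \lambda_i'=\lambda_i,\qquad t_i'\in\{t_i,\,1-t_i\}\qquad\text{for all } i.
\]
\end{lemma}
\begin{proof}
By affine independence, there are affine functions $\ell_1,\dots,\ell_k$ on $\CC^n$ with sum $1$ such that $\ell_i$ is $1$ at $x_i$ and $0$ at the other vertices of $w$. Choose $\ell'_1,\dots,\ell'_{k'}$ likewise for $w'$. Each $\ell_i(z)=t_i$ is nonzero and $k\geq 2$, so $z$ is not a vertex of $w$. Let $e_1,\dots,e_c$ be the standard basis of $\CC^c$.

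Fix $i$. There is an index $j$ with $d_j\geq3$ and $\lambda_{ij}\neq0$. Otherwise, \eqref{eq:lagrange} gives $x_i-z=A^T\mu$ for some $\mu$. The linear equations in $F$ vanish at all vertices, hence at $z$, so $AA^T\mu=A(x_i-z)=0$. Then (ii) forces $x_i=z$, which is false.

Next, choose $p$ with $\ell'_p(x_i)\neq0$, as we may because the $\ell'_p$ sum to $1$. Suppose that $x_i\neq x'_p$, and take an affine function $h$ with $h(x_i)=1$ and $h(x'_p)=0$. The cubic $\ell_i\ell'_ph$ vanishes at every vertex of $w'$ and at every vertex of $w$ except $x_i$. Thus $G=\ell_i\ell'_ph\,e_j\in P$ has
\[
M_{w'}(G)=0\qquad\text{and}\qquad M_w(G)=\lambda_{ij}\,\ell'_p(x_i)\neq0,
\]
a contradiction. So each vertex of $w$ is a vertex of $w'$, and conversely by symmetry. Hence $k=k'$, and we reorder so that $x'_i=x_i$ for all $i$.

Finally, taking $G=\ell_ie_j$ for all $i$ and $j$ shows that $\lambda'=\lambda$. By \eqref{eq:lagrange}, we get $t_i(x_i-z)=t'_i(x_i-z')$, where $z'=\sum_p t'_px_p$. Applying the linear part of $\ell_i$ gives $t_i(1-t_i)=t'_i(1-t'_i)$, so $t'_i\in\{t_i,1-t_i\}$.
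\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $2\leq k,k'\leq n+1$, consider the quasi-affine sets
\[
\{(F,w,w')\mid F\in P,\ w\in Z_k(F),\ w'\in Z_{k'}(F),\ r(w)=r(w')\}.
\]
Let $W$ be an irreducible component of one of them whose projection to $P$ is dominant, and let $G\in P$. By Theorem~\ref{thm:sard}, through each point of a dense open subset of $W$ there is a holomorphic path in $W$ with $\dot F=G$ at that point. Since $r(w)=r(w')$ along the path, Lemma~\ref{lem:variation} gives $M_w(G)=M_{w'}(G)$ at that point. By density, this equality holds on all of $W$.

A general $F$ satisfies (i) and (ii) and avoids the images of the finitely many components which do not dominate $P$. For such $F$, therefore,
\[
r(w)=r(w')\quad\Longrightarrow\quad M_w=M_{w'}\text{ on }P.
\]
Lemma~\ref{lem:recover} now gives (b) and shows that $r:Z_k(F)\to\CC$ has finite fibers. Its image is finite by Corollary~\ref{cor:values}. So $Z_k(F)$ is finite, and (a) follows.
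\end{proof}

The real systems are Zariski dense in $P$, so the theorem applies to all real $F$ outside a proper real algebraic subset.

\begin{corollary}\label{cor:real}
Suppose that $d_j\neq2$ for all $j$. Let $F\in P$ be a general real system and suppose that $X=V(F)\cap\RR^n$ is nonempty. Then $X$ has finitely many geometric bottlenecks, and $d_X$ takes distinct values on them. In particular, if $X$ has a geometric bottleneck, then $\wfs(X)$ is attained at exactly one.
\end{corollary}
\begin{proof}
Write a geometric bottleneck $z$ as a convex combination of as few of its nearest points as possible. By minimality, the points are affinely independent and the weights are positive. There are at least two points since $z\notin X$, and \eqref{eq:rank} is the first-order condition for a nearest point. So $z$ comes from a real configuration with $r=d_X(z)^2$, and finiteness follows from Theorem~\ref{thm:main}(a).

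If geometric bottlenecks $z$ and $z'$ have $d_X(z)=d_X(z')$, then their configurations have the same vertices by Theorem~\ref{thm:main}(b). The real vector $z-z'$ is parallel to the affine hull of these vertices and, by \eqref{eq:equidistant}, orthogonal to it. Hence $z=z'$.
\end{proof}

\begin{remark}
Over $\CC$, a simplex can have many circumcenters in its affine hull. For instance, if $x_1\neq x_2$ and $d(x_1,x_2)^2=0$, then every point of the line through $x_1$ and $x_2$ satisfies \eqref{eq:equidistant}. This is why Lemma~\ref{lem:recover} recovers the weights from the multipliers. Such simplices then need no separate treatment.
\end{remark}

\section{Conclusion}

Generic finiteness of bottlenecks follows from the identity $\dot r=M_w(\dot F)$, applied once with $F$ fixed and once with $F$ varying, together with a product of three affine functions which separates configurations. Two questions lie beyond this argument.

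\medskip
\noindent\textbf{Quadratic equations.} As in \cite{DEEGH}, we exclude $d_j=2$, and Lemma~\ref{lem:recover} fails without this hypothesis. Each equilateral triangle inscribed in the circle $y_1^2+y_2^2-1=0$ gives a point $w$ with $t_i=1/3$ and $\lambda_i=-1/3$. For quadratic $G$, the value $-M_w(G)$ is the mean of $G$ over the circle, whichever triangle is chosen. The circle is not a general conic, however. Can genericity be used to extend the lemma to systems containing quadrics?

\medskip
\noindent\textbf{Counting through radii.} By Theorem~\ref{thm:main}(b), distinct vertex sets of a general system have distinct squared radii, while the $k!$ orderings of a configuration share one. Can the univariate polynomial whose roots are these squared radii be used to count bottlenecks, or to compute them without this redundancy?

\begin{thebibliography}{99}

\bibitem{AH}
J.~Alexander and A.~Hirschowitz.
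Polynomial interpolation in several variables.
\emph{J. Algebraic Geom.}, 4:201--222, 1995.

\bibitem{ACD}
C.~Arnal, D.~Cohen-Steiner, and V.~Divol.
Critical points of the distance function to a generic submanifold.
arXiv:2312.13147, 2023.

\bibitem{CL}
F.~Chazal and A.~Lieutier.
Weak feature size and persistent homology: computing homology of solids in $\RR^n$ from noisy data samples.
In \emph{Proc. 21st Symposium on Computational Geometry}, pages 255--262, 2005.

\bibitem{DEEGH}
S.~Di Rocco, P.~B. Edwards, D.~Eklund, O.~G\"afvert, and J.~D. Hauenstein.
Computing geometric feature sizes for algebraic manifolds.
arXiv:2209.01654, 2022. Statement numbers refer to this version.

\bibitem{DEG}
S.~Di Rocco, D.~Eklund, and O.~G\"afvert.
Sampling and homology via bottlenecks.
arXiv:2010.07976, 2020.

\bibitem{DEW}
S.~Di Rocco, D.~Eklund, and M.~Weinstein.
The bottleneck degree of algebraic varieties.
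arXiv:1904.04502, 2019.

\bibitem{Eklund}
D.~Eklund.
The numerical algebraic geometry of bottlenecks.
arXiv:1804.01015, 2018.

\bibitem{Fiacco}
A.~V. Fiacco.
\emph{Introduction to Sensitivity and Stability Analysis in Nonlinear Programming}.
Academic Press, 1983.

\bibitem{Fu}
J.~H.~G. Fu.
Tubular neighborhoods in Euclidean spaces.
\emph{Duke Math. J.}, 52:1025--1046, 1985.

\bibitem{GKZ}
I.~M. Gelfand, M.~M. Kapranov, and A.~V. Zelevinsky.
\emph{Discriminants, Resultants, and Multidimensional Determinants}.
Birkh\"auser, 1994.

\bibitem{Grove}
K.~Grove.
Critical point theory for distance functions.
\emph{Proc. Sympos. Pure Math.}, 54, Part 3:357--385, 1993.

\bibitem{GLRS}
A.~Guidolin, A.~Lerario, I.~Ren, and M.~Scolamiero.
Morse theory of Euclidean distance functions from algebraic hypersurfaces.
arXiv:2402.08639, 2024.

\bibitem{GJK}
F.~Guo, L.~Jiao, and D.~S. Kim.
On continuous selections of polynomial functions.
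arXiv:2007.03952, 2020.

\bibitem{Harshman}
R.~A. Harshman.
Foundations of the PARAFAC procedure.
\emph{UCLA Working Papers in Phonetics}, 16:1--84, 1970.

\bibitem{Hartshorne}
R.~Hartshorne.
\emph{Algebraic Geometry}.
Graduate Texts in Mathematics 52, Springer, 1977.

\bibitem{SYM}
A.~Song, K.~M. Yim, and A.~Monod.
Generalized Morse theory of distance functions to surfaces for persistent homology.
arXiv:2306.14716, 2023.

\end{thebibliography}

\end{document}
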